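\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathcal A}
\newcommand{\sO}{\mathcal O}
\newcommand{\bT}{\mathbb T}
\newcommand{\cW}{\check W}
\newcommand{\cH}{\check H}
\newcommand{\cXi}{\check\Xi}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\fkm}{\mathfrak m}
\newcommand{\sfE}{\mathsf E}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\ggi}[1]{[\![#1]\!]}
\newcommand{\lr}[1]{\langle#1\rangle}
\newcommand{\Ap}{{}_hA_p}
\newcommand{\SB}{S^\jmath_{q,1}(n,r)}
\newcommand{\SD}{S^\kappa_q(n,r)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ro}{ro}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\sgn}{sgn}

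\begin{document}

\title[Multiplication formulas in type $D$]{The $q$-Schur algebras in type $D$:\\
a short proof of the multiplication formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du, Li and Zhao obtained nine sets of fundamental multiplication formulas for the $q$-Schur algebra of type $D$ by counting isotropic flags over finite fields and following how orthogonal orbits split. We give a short proof that takes place in the tensor space over $\mathbb Z[q]$. The natural basis is indexed by a matrix and a sign, both read from a pair of words. A generator moves one position to an adjacent cell of the matrix, and such a move cannot reverse the sign. One sum of powers of $q$ then yields the type $B$ formulas and all nine type $D$ sets, including the halved coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $q$-Schur algebras of type $A$ go back to Jimbo \cite{Ji} and Dipper--James \cite{DJ}. Beilinson, Lusztig and MacPherson \cite{BLM} computed the product of a generator with an arbitrary natural basis element by counting flags, and reconstructed quantum $\mathfrak{gl}_n$ from the answer. Following the duality of Bao--Wang \cite{BW}, this programme was carried out for types $B$ and $C$ in \cite{BKLW}. Unequal parameters are treated algebraically in \cite{LL} and, for certain values, by counting points in \cite{LSY}.

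Type $D$ is more delicate, because an orbit of the orthogonal group may break into two orbits of the special orthogonal group. It was studied by Fan--Li \cite{FL} and by Lai--Luo \cite[Appendix]{LL}. Du, Li and Zhao \cite{DLZ} found that some cases were missing and supplied the complete formulas. Their main result \cite[Th.~1.1]{DLZ}, made explicit in their Theorems 6.2--6.4 and 7.1--7.3, says that the fundamental structure constants of the type $D$ algebra $\SD$ are those of the type $B$ algebra $\SB$, except that one of them is sometimes halved. Their proof, the only one of the complete result that we know, realizes both algebras by convolution and counts isotropic lines. It then settles nine cases by means of idempotents, a comparison of maximal isotropic subspaces, and a bijection between two sets of flags.

Our purpose is to prove this result, with all its explicit formulas, by one computation on words. To state it, put $N=2n+1$, $c=n+1$ and $\bar\imath=N+1-i$. Let $\Xi$ be the set of $N\times N$ matrices $A=(a_{i,j})$ over $\mathbb N$ with $a_{i,j}=a_{\bar\imath,\bar\jmath}$ and entry sum $2r$. The central entry $a_{c,c}$ is then even. Write $\ro(A)$ and $\co(A)$ for the vectors of row and column sums, and set
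\[
\cXi=\{A^0\mid A\in\Xi,\ a_{c,c}>0\}\sqcup\{A^{\ep}\mid A\in\Xi,\ a_{c,c}=0,\ \ep=\pm1\}.
\]
The algebras $\SB\subseteq\SD$ have natural bases $\{e_A\}_{A\in\Xi}$ and $\{\phi_{A^\ep}\}_{A^\ep\in\cXi}$, and $e_A=\sum_\ep\phi_{A^\ep}$ (see \S\S2--3). The \emph{left sign} of $A^\ep$ is $\ep\sgn(A)$, where $\sgn(A)=(-1)^{\sum_{i<c<j}a_{i,j}}$. In \cite{DLZ}, $A^0$ is written $\dot A$, and $A^{\pm1}$ carries its left sign as a second superscript.

Let $E^\theta_{i,j}=E_{i,j}+E_{\bar\imath,\bar\jmath}$, where the $E_{i,j}$ are matrix units. For $h\in[1,2n]$ and $p\in[1,N]$, the matrix
\[
\Ap=A+E^\theta_{h,p}-E^\theta_{h+1,p}
\]
lies in $\Xi$ if and only if $a_{h+1,p}>0$. Sums over $p$ are restricted to such $p$. For them we put
\begin{equation}\label{g}
g_{h,A,p}=q^{\sum_{j>p}a_{h,j}}\cdot
\begin{cases}
\ggi{a_{h,p}+1},&\text{if }(h,p)\ne(c,c);\\
\ggi{a_{c,c}+1}+q^{a_{c,c}/2},&\text{if }(h,p)=(c,c),
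\end{cases}
\end{equation}
where $\ggi m=1+q+\dots+q^{m-1}$.

\begin{thm}\label{main}
Let $h\in[1,2n]$ and $A,B\in\Xi$, where $B-E^\theta_{h,h+1}$ is diagonal and $\co(B)=\ro(A)$.
\begin{enumerate}
\item We have $e_Be_A=\sum_p g_{h,A,p}\,e_{\Ap}$.
\item If $a_{c,c}=0$ and $\ep=\pm1$, then
\[
e_B\,\phi_{A^\ep}=\sum_{p}\ \sum_{\eta\,:\,(\Ap)^\eta\in\cXi}\frac{1+\ep\eta}{2}\,g_{h,A,p}\,\phi_{(\Ap)^\eta}.
\]
\item Let $b_{c,c}=0$, $\zeta=\pm1$ and $A^\ep\in\cXi$. If $h\neq c$, then $\phi_{B^\zeta}\phi_{A^\ep}$ is the sum of those terms of $e_B\phi_{A^\ep}$ whose left sign is $\zeta$. If $h=c$, then $\phi_{B^\zeta}\phi_{A^\ep}$ equals $e_B\phi_{A^\ep}$ when $A^\ep$ has left sign $\zeta$, and is zero otherwise.
\end{enumerate}
Hence, for all $B^\zeta,A^\ep\in\cXi$ lying over $B,A$, every nonzero structure constant of $\phi_{B^\zeta}\phi_{A^\ep}$ is one of the $g_{h,A,p}$, except when $(h,p)=(c,c)$ and $a_{c,c}=0$, where it is $\frac12g_{c,A,c}=q^{\sum_{j>c}a_{c,j}}$.
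\end{thm}

Since $\phi_{A^0}=e_A$ and $\phi_{B^0}=e_B$, the three parts determine every product $\phi_{B^\zeta}\phi_{A^\ep}$; the product is zero if $\co(B)\ne\ro(A)$. Both families of generators are included, because $E^\theta_{h+1,h}=E^\theta_{N-h,N-h+1}$.

The proof rests on one observation. Read the cells of a matrix down its columns. The sign $\ep$ is the parity of the number of certain positions that lie beyond the central cell. A generator moves a position between the \emph{consecutive} cells $(h+1,p)$ and $(h,p)$, so it cannot carry that position across the centre. This replaces the case analysis. No finite field, flag variety or specialization of $q$ is needed, and no result of \cite{DLZ} is used.

The tools are familiar. Indexing a basis by orbits of pairs of words follows J.~A.~Green \cite{Gr}; see R.~M.~Green \cite{RG} for type $B$ and Luo--Wang \cite{LW} for all finite types. The operators in Lemma \ref{op} are, up to normalization, the coideal generators of \cite{BW,ES,Bao,BWW}, and we check the one property we need. The action on tensor space was used to obtain multiplication formulas in the super case by Du--Gu \cite{DG}. Part (1) of the theorem is \cite[Th.~5.2]{DLZ}, and more general type $B$ formulas are in \cite{LL}. Our sign is a coordinate version of a geometric sign of \cite{DLZ}, and the use of idempotents in part (3) is also taken from there.

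Section 2 describes the two algebras in terms of words, and Section 3 introduces the sign. Section 4 proves part (1). Section 5 proves parts (2) and (3) and identifies the nine sets of \cite{DLZ}.

\smallskip\noindent
{\bf Notation.} The objects of the two types correspond as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|}\hline
Type&Weyl group&Hecke algebra&$q$-Schur algebra&Index set&Natural basis\\\hline
$B$&$W$&$H$&$\SB$&$\Xi$&$e_A$\\\hline
$D$&$\cW$&$\cH$&$\SD$&$\cXi$&$\phi_{A^\ep}$\\\hline
\end{tabular}
\end{center}
We fix $n\ge1$ and $r\geq2$, and work over $\sA=\mathbb Z[q]$ with $q$ an indeterminate. For $k\in[1,2r]$, put $k^*=2r+1-k$. Numbered references to \cite{DLZ} are to the arXiv version.

\section{The $q$-Schur algebras of types $B$ and $D$: a tensor space setting}

This section recalls the definitions and rewrites the double coset bases as sums over words.

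\subsection{Weyl groups, Hecke algebras and words}
The Weyl group $W$ of type $B_r$ consists of the permutations of $[1,2r]$ that commute with $k\mapsto k^*$. Its Coxeter generators are
\[
s_t=(t,t+1)(2r-t,2r-t+1)\quad(1\le t<r),\qquad s_r=(r,r+1),
\]
and $\ell(ws_t)>\ell(w)$ if and only if $w(t)<w(t+1)$. The Weyl group of type $D_r$ is the subgroup $\cW=\lr{s_1,\dots,s_{r-1},s_rs_{r-1}s_r}$ of index two.

Let $H$ be the Hecke algebra of $W$, with basis $\{T_w\}$ and generators $T_t=T_{s_t}$ satisfying $T_t^2=(q-1)T_t+q$ for $t<r$, and $T_r^2=1$. The last relation gives
\begin{equation}\label{Tr}
T_wT_r=T_{ws_r},\qquad T_rT_w=T_{s_rw}\qquad(w\in W).
\end{equation}
The $T_w$ with $w\in\cW$ form the standard basis of a subalgebra $\cH$, the Hecke algebra of type $D_r$. For $Y\subseteq W$, write $T_Y=\sum_{w\in Y}T_w$.

A \emph{word} is a sequence $\bi=(i_1,\dots,i_{2r})$ of letters in $[1,N]$ with $i_{k^*}=\overline{i_k}$ for all $k$. The group $W$ acts on the set $I$ of words by $\bi w=(i_{w(1)},\dots,i_{w(2r)})$. For a composition $\la=(\la_1,\dots,\la_c)\in\mathbb N^c$ of $r$, let $\bi_\la$ be the weakly increasing word with first half $1^{\la_1}\cdots c^{\la_c}$. These words represent the $W$-orbits in $I$, and the stabilizer of $\bi_\la$ is a standard parabolic subgroup $W_\la$. The \emph{tensor space} is the right $H$-module
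\[
\bT=\bigoplus_\la T_{W_\la}H .
\]
Its $\la$-th summand has the basis of coset sums $v_\bi=T_{\{w\in W\mid \bi_\la w=\bi\}}$, for $\bi\in\bi_\la W$.

\begin{lem}\label{act}
For $\bi\in I$ and $t<r$, we have $v_\bi T_r=v_{\bi s_r}$ and
\begin{equation}\label{Tt}
v_\bi T_t=\begin{cases}
v_{\bi s_t},&\text{if }i_t<i_{t+1};\\
q\,v_\bi,&\text{if }i_t=i_{t+1};\\
(q-1)v_\bi+q\,v_{\bi s_t},&\text{if }i_t>i_{t+1}.
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
The first formula follows from \eqref{Tr}. If $i_t<i_{t+1}$, then every $w$ with $\bi_\la w=\bi$ has $w(t)<w(t+1)$, so $T_wT_t=T_{ws_t}$. This is the first case of \eqref{Tt}, and the quadratic relation then gives the third. If $i_t=i_{t+1}$, the coset is a union of pairs $\{w,ws_t\}$, and $T_t$ multiplies each $T_w+T_{ws_t}$ by $q$.
\end{proof}

\subsection{The algebras and their natural bases}
Following \cite{DLZ}, define
\[
\SB=\End_H(\bT)\ \subseteq\ \SD=\End_{\cH}(\bT).
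\]
We quote one standard fact (see \cite{DDPW}, \cite[\S3]{LL}, \cite[\S3.2]{LW}). Let $\mathcal H$ be $H$ or $\cH$, and let $P,Q$ be standard parabolic subgroups of its Weyl group. Then $\Hom_{\mathcal H}(T_Q\mathcal H,T_P\mathcal H)$ has a basis consisting of the maps $T_Qx\mapsto T_{PdQ}\,x$, one for each double coset $PdQ$. For $\mathcal H=H$, these maps form the \emph{natural basis} of $\SB$.

To define the natural basis of $\SD$, we decompose $\bT$ over $\cH$. If $\la_c>0$, then $s_r$ fixes $\bi_\la$, and $\bi_\la W$ is a single $\cW$-orbit; put $\bi_{\la^\bullet}=\bi_\la$. If $\la_c=0$, then $W_\la\subseteq\cW$, and $\bi_\la W$ consists of the two $\cW$-orbits of $\bi_{\la^+}=\bi_\la$ and $\bi_{\la^-}=\bi_\la s_r$. We call these words $\bi_\alpha$ \emph{standard}. The vectors $(c-i_1,\dots,c-i_r)$ attached to them are dominant for $D_r$, so their stabilizers $\cW_\alpha$ in $\cW$ are standard parabolic subgroups.

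For $\alpha=\la^+,\la^-,\la^\bullet$, multiply $T_{\cW_\alpha}\cH$ on the left by $1$, $T_r$, $1+T_r$, respectively. By \eqref{Tr}, this sends the coset sum $T_{\{w\in\cW\mid\bi_\alpha w=\bi\}}$ to $v_\bi$. We obtain an isomorphism of $\cH$-modules
\begin{equation}\label{dec}
\bigoplus_\alpha T_{\cW_\alpha}\cH\ \cong\ \bT,
\end{equation}
which is the identification made in \cite[\S4.1]{DLZ}. Through it, the double coset maps for $\cH$ form the \emph{natural basis} of $\SD$. It also shows that an element of $\SD$ is determined by its values on the $v_\bj$ with $\bj$ standard.

\begin{lem}\label{basis}
The natural basis of $\SB$ (resp., $\SD$) is indexed by the orbits $\sO$ of $W$ (resp., $\cW$) on $I\times I$. In both cases, the element $\xi_\sO$ indexed by $\sO$ satisfies
\begin{equation}\label{xi}
\xi_\sO(v_\bj)=\sum_{\bi\,:\,(\bi,\bj)\in\sO}v_\bi\qquad\text{for every standard word }\bj.
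\end{equation}
\end{lem}

\begin{proof}
Match the double coset $\cW_\alpha d\cW_\beta$ with the orbit $\sO$ of $(\bi_\alpha d,\bi_\beta)$. Under \eqref{dec}, its sum becomes the sum of the $v_\bi$ over $\bi\in\bi_\alpha d\cW_\beta$, that is, over the $\bi$ with $(\bi,\bi_\beta)\in\sO$. For the other standard words both sides of \eqref{xi} vanish. The same argument for $W$ proves \eqref{xi} for all $\bj=\bi_\mu$, and multiplying by $T_r$ extends it to $\bj=\bi_\mu s_r$.
\end{proof}

\section{Parametrizing the natural basis of $\SD$}

We now classify the orbits in Lemma \ref{basis} by a matrix and a sign.

\subsection{The sign of a pair of words}
Given $(\bi,\bj)\in I\times I$, say that the position $k$ lies in the \emph{cell} $(i_k,j_k)$. Let $\fkm(\bi,\bj)\in\Xi$ be the matrix that counts the positions in each cell. Order the cells down the columns:
\[
(1,1)<(2,1)<\dots<(N,1)<(1,2)<\dots<(N,N).
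\]
Put $\chi(i,j)=1$, $0$ or $-1$ according as $(i,j)$ precedes, equals or follows the centre $(c,c)$. Then $\chi(\bar\imath,\bar\jmath)=-\chi(i,j)$. The \emph{sign} of the pair is
\[
\sigma(\bi,\bj)=\prod_{k=1}^r\chi(i_k,j_k).
\]
It is unchanged by $s_1,\dots,s_{r-1}$ and negated by $s_r$, so it is $\cW$-invariant. It vanishes if and only if the central cell is occupied.

\begin{lem}\label{orb}
The $W$-orbits on $I\times I$ are the sets $\sO_A=\fkm^{-1}(A)$ with $A\in\Xi$. The $\cW$-orbits are the sets $\sO_{A^\ep}=\{(\bi,\bj)\in\sO_A\mid\sigma(\bi,\bj)=\ep\}$ with $A^\ep\in\cXi$.
\end{lem}

\begin{proof}
Call a pair \emph{sorted} if the cell of $k$ increases weakly with $k$. Each $\sO_A$ contains exactly one sorted pair. Every pair can be sorted by $W$, since $W$ permutes the sets $\{k,k^*\}$ and swaps within them freely. This proves the first assertion. If $a_{c,c}>0$, then $s_r$ fixes the sorted pair, so $\sO_A$ is a single $\cW$-orbit. If $a_{c,c}=0$, then the sorted pair has sign $1$ and its translate by $s_r$ has sign $-1$. They represent the two $\cW$-orbits in $\sO_A$.
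\end{proof}

Put $e_A=\xi_{\sO_A}$ and $\phi_{A^\ep}=\xi_{\sO_{A^\ep}}$. Then $e_A=\sum_\ep\phi_{A^\ep}$ by \eqref{xi}.

\begin{rem}
These are the labels of \cite{DLZ}. Let $d$ be the shortest element of the double coset $W_\la dW_\mu$ belonging to $A$. It is increasing wherever $\bi_\mu$ is constant, so the sorted pair in $\sO_A$ is $(\bi_\la d,\bi_\mu)$. When $a_{c,c}=0$, \cite[Def.~4.11]{DLZ} gives the right superscript $+$ to whichever of the triples $(\la^+,d,\mu^+)$, $(\la^-,s_rd,\mu^+)$ has its middle entry in $\cW$. It gives the right superscript $-$ to the corresponding one of $(\la^-,s_rds_r,\mu^-)$, $(\la^+,ds_r,\mu^-)$. (The sign on a composition is read as $\bullet$ if its last part is positive.) The former triples yield the sorted pair, and the latter yield its translate by $s_r$.
\end{rem}

\subsection{Weight idempotents}
For $\zeta=\pm1$, let $1_\zeta\in\SD$ be the projection onto the sum of the summands $\alpha=\la^\zeta$ of \eqref{dec}. It fixes $v_\bi$ if $\sigma(\bi,\bi)=\zeta$ and kills it otherwise.

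\begin{lem}\label{idem}
Let $A^\ep\in\cXi$ and $\zeta=\pm1$.
\begin{enumerate}
\item If column $c$ of $A$ is zero, then $\phi_{A^\ep}1_\zeta=\delta_{\zeta,\ep}\,\phi_{A^\ep}$.
\item If row $c$ of $A$ is zero, then $1_\zeta\phi_{A^\ep}=\delta_{\zeta,\ep\sgn(A)}\,\phi_{A^\ep}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(\bi,\bj)\in\sO_{A^\ep}$. In case (1), $\bj$ has no letter $c$, so $\sigma(\bj,\bj)=\sigma(\bi,\bj)=\ep$. In case (2), likewise, $\sigma(\bi,\bi)=\sigma(\bj,\bi)$. Now $\chi(j,i)$ differs from $\chi(i,j)$, by a factor $-1$, exactly when $i<c<j$ or $j<c<i$. The number of positions $k\le r$ in such cells is $\sum_{i<c<j}a_{i,j}$. Hence $\sigma(\bj,\bi)=\ep\sgn(A)$. Both assertions now follow from \eqref{xi}.
\end{proof}

\section{Multiplication formulas in the $(q,1)$-Schur algebra $\SB$}

We first describe the action of the generators on every $v_\bi$, and then read off the products. Fix $h\in[1,2n]$, and note that $\overline{h+1}\ne h$ because $N$ is odd.

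\subsection{The action of the generators}
If $i_k=h+1$, let $\bi^{\downarrow k}$ be the word obtained from $\bi$ by putting $h$ in position $k$ and $\bar h$ in position $k^*$. The inverse operation, defined when $i_k=h$, is written $\bi^{\uparrow k}$. Define an $\sA$-linear operator on $\bT$ by
\begin{equation}\label{E}
\sfE_hv_\bi=\sum_{k\in[1,2r],\ i_k=h+1}q^{\rho(\bi,k)}\,v_{\bi^{\downarrow k}},
\qquad \rho(\bi,k)=\#\{l>k\mid i_l=h\}.
\end{equation}

\begin{lem}\label{op}
We have $\sfE_h=\sum_Be_B$, summed over all $B\in\Xi$ with $B-E^\theta_{h,h+1}$ diagonal.
\end{lem}

\begin{proof}
If $\bj=\bi_\mu$, then all exponents in $\sfE_hv_\bj$ are zero. The words $\bj^{\downarrow k}$ are exactly the $\bi$ for which $\fkm(\bi,\bj)-E^\theta_{h,h+1}$ is diagonal. So the two sides agree on the generators $v_{\bi_\mu}$ of $\bT$, and it suffices to show that $\sfE_h$ commutes with each $T_t$.

For $T_r$, we need $\rho(\bi s_r,s_r(k))=\rho(\bi,k)$ whenever $i_k=h+1$. This is clear if $k\ne r,r+1$. Otherwise the two middle letters are $h+1$ and $\overline{h+1}$, and neither is counted by $\rho$.

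Let $t<r$, and write $\sfE_{h,k}$ for the $k$-th term of \eqref{E}. If $k$ is not one of the four positions moved by $s_t$, then $\sfE_{h,k}$ leaves those four letters alone and $\rho(\bi s_t,k)=\rho(\bi,k)$. So $\sfE_{h,k}$ commutes with $T_t$. It remains to treat $\sfE_{h,m}+\sfE_{h,m+1}$ for $m\in\{t,2r-t\}$. By the symmetry of words, \eqref{Tt} holds with $i_m,i_{m+1}$ in place of $i_t,i_{t+1}$. Fix the letters outside the four positions, and write $\lr{i,j}$ for $v_\bi$ when $(i_m,i_{m+1})=(i,j)$. Then $\sfE_{h,m}+\sfE_{h,m+1}$ sends $\lr{i,j}$ to $q^{\rho(\bi,m+1)}X\lr{i,j}$, where
\[
X\lr{i,j}=\delta_{i,h+1}\,q^{\delta_{j,h}}\lr{h,j}+\delta_{j,h+1}\lr{i,h}.
\]
The factor $q^{\rho(\bi,m+1)}$ is the same for $\lr{i,j}$ and $\lr{j,i}$, so we need only check that $X$ commutes with $T_t$. If $i$ or $j$ is outside $\{h,h+1\}$, then $X$ either kills both of these vectors or changes one letter without affecting the order of the two letters, and the claim is clear. Otherwise, with $h'=h+1$, both composites act by
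\[
\lr{h,h}\mapsto0,\quad \lr{h,h'}\mapsto q\lr{h,h},\quad \lr{h',h}\mapsto q^2\lr{h,h},\quad
\lr{h',h'}\mapsto q\lr{h,h'}+q\lr{h',h}.\qedhere
\]
\end{proof}

\subsection{The structure constants}
Let $A,B$ be as in Theorem \ref{main}, and let $\sO$ be $\sO_A$ or one of the $\sO_{A^\ep}$. Only one matrix in Lemma \ref{op} has column sums $\ro(A)$, so $e_B\xi_\sO=\sfE_h\xi_\sO$. For a weakly increasing word $\bj$ and any word $\bi$, put
\[
K=\{k\mid i_k=h,\ \fkm(\bi^{\uparrow k},\bj)=A\},\qquad \omega_k=q^{\rho(\bi^{\uparrow k},k)}\quad(k\in K).
\]
By \eqref{xi} and \eqref{E},
\begin{equation}\label{coef}
\text{the coefficient of $v_\bi$ in $e_B\xi_\sO(v_\bj)$ is }\sum_{k\in K,\ (\bi^{\uparrow k},\bj)\in\sO}\omega_k .
\end{equation}

\begin{lem}\label{count}
The set $K$ is empty unless $\fkm(\bi,\bj)=\Ap$ for some $p$. In that case $p$ is unique, $K$ is the set of positions in the cell $(h,p)$, and $\sum_{k\in K}\omega_k=g_{h,A,p}$. If $(h,p)=(c,c)$ and $a_{c,c}=0$, then $K$ has two elements, with equal weights $\omega_k$.
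\end{lem}

\begin{proof}
Passing from $\bi$ to $\bi^{\uparrow k}$ moves $k$ from the cell $(h,p)$ to the cell $(h+1,p)$, where $p=j_k$, and moves $k^*$ symmetrically. So the new matrix is $A$ if and only if $\fkm(\bi,\bj)=\Ap$. The matrices $\Ap$ are distinct, as one sees from row $h$ if $h\ne c$, and from row $h+1$ if $h=c$. This identifies $K$.

Let $k\in K$. Since $\bj$ is weakly increasing, the letters $h$ of $\bi^{\uparrow k}$ to the right of $k$ occupy all the positions in the cells $(h,j)$ with $j>p$, together with the positions $l>k$ that remain in the cell $(h,p)$. Hence
\[
\rho(\bi^{\uparrow k},k)=\sum_{j>p}a_{h,j}+\#\{l\in K\mid l>k,\ l\ne k^*\}.
\]
Let $k$ run through $K$ from right to left. If $(h,p)\ne(c,c)$, then $|K|=a_{h,p}+1$ and $k^*\notin K$, so the last term takes the values $0,1,\dots,a_{h,p}$. If $(h,p)=(c,c)$, then $K$ is stable under $k\mapsto k^*$ and has $a+2$ elements, where $a=a_{c,c}$. The values are now $0,1,\dots,\frac a2,\frac a2,\dots,a$. In both cases the sum of the $\omega_k$ is \eqref{g}.
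\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Take $\sO=\sO_A$ in \eqref{coef}. By Lemma \ref{count} and \eqref{xi}, the two sides agree on every $v_{\bi_\mu}$, and these vectors generate $\bT$ over $H$.
\end{proof}

\section{Multiplication formulas in the $q$-Schur algebra $\SD$}

For type $D$, we only have to decide which $k\in K$ contribute to \eqref{coef}.

\subsection{Following the sign}

\begin{proof}[Proof of Theorem \ref{main}(2)]
We compare the two sides on $v_\bj$, for $\bj$ standard. By \eqref{xi}, every natural basis element satisfies $\phi_{M^\eta}(v_{\bj s_r})=\phi_{M^{-\eta}}(v_\bj)T_r$. Moreover, $e_B$ commutes with $T_r$, and $\ep\eta$ is unchanged when both signs are reversed. So it suffices to treat $\bj=\bi_\mu$, for both values of $\ep$.

Fix a word $\bi$. By Lemma \ref{count}, $v_\bi$ occurs on neither side unless $\fkm(\bi,\bj)=\Ap$ for some $p$. Assume this, and put $\eta=\sigma(\bi,\bj)$. By \eqref{coef}, we must show that
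\begin{equation}\label{goal}
\sum_{k\in K,\ \sigma(\bi^{\uparrow k},\bj)=\ep}\omega_k=\frac{1+\ep\eta}2\,g_{h,A,p}.
\end{equation}
The cell $(h+1,p)$ is not the centre, because $a_{h+1,p}>0=a_{c,c}$.

Suppose that $(h,p)$ is not the centre either. The two cells are consecutive, so $\chi(h,p)=\chi(h+1,p)$, and the same holds for their mirror images. Hence $\sigma(\bi^{\uparrow k},\bj)=\eta=\pm1$ for every $k\in K$. The sum in \eqref{goal} is therefore $g_{h,A,p}$ if $\eta=\ep$, and $0$ if $\eta=-\ep$.

Suppose that $(h,p)=(c,c)$. Then $\eta=0$ and $K=\{k,k^*\}$, say with $k\le r$. The position $k$ lies in the cell $(c+1,c)$ for the pair $(\bi^{\uparrow k},\bj)$, and in the cell $(c-1,c)$ for the pair $(\bi^{\uparrow k^*},\bj)$. All other positions in $[1,r]$ keep their cells, so these two pairs have opposite signs. Thus exactly one of the two equal weights is counted, and the sum is $\frac12g_{c,A,c}$.
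\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
The only nonzero off-diagonal entries of $B$ are in the cell $(h,h+1)$ and its mirror image, so $\sgn(B)=1$. If $h\ne c$, then row $c$ of $B$ is zero, and Lemma \ref{idem}(2) gives $\phi_{B^\zeta}=1_\zeta e_B$. Each $\Ap$ has the same row sums as $B$, so by the same lemma $1_\zeta$ selects the terms of $e_B\phi_{A^\ep}$ with left sign $\zeta$.

If $h=c$, then column $c$ of $B$ is zero, and Lemma \ref{idem}(1) gives $\phi_{B^\zeta}=e_B1_\zeta$. Row $c$ of $A$ is zero because $\ro(A)=\co(B)$, so Lemma \ref{idem}(2) evaluates $1_\zeta\phi_{A^\ep}$ as required.
\end{proof}

The last assertion of the theorem follows, since $\eta=0$ occurs in part (2) only for $(h,p)=(c,c)$. This completes the proof of Theorem \ref{main}.

\subsection{The nine sets of formulas}
The generators called $B$ in \cite{DLZ} are ours with $h\le n$. Those called $C$ have $C-E^\theta_{h,h+1}$ diagonal with $h>n$. Indeed, for $h_0\in[1,n]$ and $h=N-h_0$,
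\[
E^\theta_{h_0+1,h_0}=E^\theta_{h,h+1},\qquad A-E^\theta_{h_0,p}+E^\theta_{h_0+1,p}=A+E^\theta_{h,\bar p}-E^\theta_{h+1,\bar p},
\]
and the coefficient called $g'$ there is our $g_{h,A,\bar p}$. To restore the left superscripts, note that $\sgn(\Ap)=-\sgn(A)$ exactly when $h=n$ and $p>c$, or $h=c$ and $p<c$. With this dictionary, the formulas of \cite{DLZ} are the following cases of Theorem \ref{main}.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}\hline
Theorem in \cite{DLZ}&$h$&$b_{c,c}$&$a_{c,c}$&Parts of Theorem \ref{main}\\\hline
6.2(1)&$\le n$&$>0$&$>0$&(1)\\
6.2(2)&$\le n$&$>0$&$0$&(2)\\
6.3&$<n$&$0$&$0$&(2), (3)\\
6.4(1)&$n$&$0$&$>0$&(1), (3)\\
6.4(2)&$n$&$0$&$0$&(2), (3)\\\hline
7.1(1)&$>n$&$>0$&$>0$&(1)\\
7.1(2)&$>n$&$>0$&$0$&(2)\\
7.2&$>n+1$&$0$&$0$&(2), (3)\\
7.3&$n+1$&$0$&$0$&(2), (3)\\\hline
\end{tabular}
\end{center}
For example, let $h=n$ and $b_{c,c}=a_{c,c}=0$. Then $\phi_{B^\zeta}\phi_{A^\ep}$ is the sum of the terms $g_{n,A,p}\,\phi_{({}_nA_p)^\ep}$ over $p<c$ if $\zeta=\ep\sgn(A)$, and over $p>c$ otherwise. The four choices of $(\zeta,\ep)$ give the four formulas of \cite[Th.~6.4(2)]{DLZ}.

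\end{document}
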